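\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\sT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{The percolation threshold of fractal percolation\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the percolation threshold $p_c(M,d)$ of fractal percolation in $\R^d$ with subdivision number $M=2$ up to a factor that is bounded uniformly in $d$. It is of order $d^{\sigma}e^{-\alpha d}$ with explicit constants $\alpha\approx0.3137$ and $\sigma\approx0.0666$. This locates the Hausdorff dimension at which the limit set begins to percolate up to a bounded additive error. For every $M$ we show that the threshold decays exponentially in $d$, we bound the rate explicitly from both sides, and we prove that the rate falls short of $\log 3$ by a term of exact order $M^{-1/2}$.
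\end{abstract}

\section{Introduction}\label{sec:intro}

Fix integers $d,M\ge2$ and let $p\in(0,1]$. Cut the unit cube $J:=[0,1]^d$ into $M^d$ closed cubes of sidelength $1/M$ and let each of them survive with probability $p$, independently of the others. Treat every survivor in the same way, and continue forever. If $F_n$ is the union of the survivors of the $n$-th generation, then
\[
F:=\bigcap_{n\in\N}F_n
\]
is called \emph{fractal percolation} \cite{Man74}. For $p>M^{-d}$ it is nonempty with positive probability, in which case its Hausdorff dimension is almost surely
\begin{equation}\label{eq:D}
D=d+\frac{\log p}{\log M}.
\end{equation}
The \emph{percolation threshold} $p_c=p_c(M,d)$ is the supremum of all $p$ for which $F$ is almost surely totally disconnected. It is smaller than $1$, and connected components larger than one point are present at $p_c$ itself, see \cite{CCD88} for $d=2$ and \cite{BC10} for all $d$.

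Finding $p_c$ is one of the main open problems for this model, cf.\ the survey \cite{KT25}. In the plane there are numerical bounds \cite{Don15}. As $M\to\infty$, the threshold converges to that of a site percolation model \cite{CC89,FG92}. Klatt and Winter \cite{KW20,KW22} asked whether $p_c$ can be predicted from local geometric information. They computed the limits of the rescaled intrinsic volumes of the sets $F_n$ and their second moments, and pointed out that these functionals may see only the dust in $F$.

For fixed $M$ and large $d$, Ding, Gwynne and Zhuang \cite[Theorem 1.5]{DGZ} proved that the threshold for $M=2$ tends to $0$. In \cite{GGJ} this is explained by a comparison with a tree of degree $2d$, which would suggest a decay like $1/d$. In the other direction, the branching process argument of \cite{CCD88} gives $p_c\ge M^{-(d-1)/2}$. We are not aware of any earlier result showing that the decay is exponential.

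In this article we close this gap for $M=2$, up to a constant factor. The threshold turns out to be governed by two local quantities, so in high dimensions the question of Klatt and Winter has a positive answer. For arbitrary $M$ we obtain explicit bounds on the exponential rate, and we find its asymptotics as $M\to\infty$ up to the order of the second term.

{\bf Outline.} Section~\ref{sec:main} contains the main result, which concerns $M=2$, and Section~\ref{sec:add} the results for arbitrary $M$. In Section~\ref{sec:tools} we prepare the proofs by deriving one criterion for total disconnectedness and one for the existence of curves. The main result is proved in Section~\ref{sec:proof}, and the two theorems of Section~\ref{sec:add} in Sections~\ref{sec:rate} and~\ref{sec:largeM}.

\section{The threshold of dyadic fractal percolation}\label{sec:main}

Percolation of $F$ can be defined in several ways, and it is convenient to treat them together. Let $G$ be the union of independent copies of $F$, one in each cube $z+J$, $z\in\Z^d$. Let $p_c^*=p_c^*(M,d)$ be the infimum of all $p$ such that, with positive probability, $G$ contains an unbounded curve and $F$ contains a curve joining two opposite facets of $J$. Clearly $p_c\le p_c^*$. We will prove our upper bounds for $p_c^*$, and our lower bounds by showing that $G$ contains no continuum with more than one point. All results therefore apply also to the thresholds for crossings of $J$ and for unbounded components or curves in $G$.

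Write $h(t):=-t\log t-(1-t)\log(1-t)$, and let $\beta_*\approx0.09488$ be the unique solution in $(0,\frac12)$ of
\[
h(\beta_*)=\frac{1-\beta_*}{2}\log2 .
\]
Set $\rho:=(1-\beta_*)/\beta_*$ and
\[
\alpha:=h(\beta_*)\approx0.31369,\qquad \sigma:=\frac{\log2}{4\log(\sqrt2\,\rho)}\approx0.0666 .
\]

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all $d\ge2$,
\[
C^{-1}d^{\sigma}e^{-\alpha d}\le p_c(2,d)\le p_c^*(2,d)\le C\,d^{\sigma}e^{-\alpha d}.
\]
\end{thm}

In particular, $p_c(2,d)^{1/d}\to e^{-\alpha}\approx0.7307$. The constants come from two competing requirements. Consider two cubes of the same generation whose intersection is a face of codimension $c$. There are $2^{d-c}$ pairs of children facing each other across this face, so one expects a connection through it to persist only if $p^22^{d-c}\ge1$. On the other hand, a cube shares a face of codimension $c$ with $\binom dc$ of its siblings, so a path can proceed only if $p\binom dc$ is not small. The proof will show that Theorem~\ref{thm:main} is equivalent to
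\[
p_c(2,d)\asymp\min_{1\le c\le d}\max\Big\{2^{-(d-c)/2},\ \tbinom dc^{-1}\Big\},
\]
where $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. The curves that we construct pass from cube to cube through faces of codimension about $\beta_*d$. A comparison with the nearest neighbour lattice misses these connections.

\begin{cor}\label{cor:dim}
For $M=2$, the dimension $D$ at the percolation threshold equals
\[
\frac{1+\beta_*}{2}\,d+\sigma\log_2d+O(1),\qquad\text{where }\ \frac{1+\beta_*}{2}\approx0.5474 .
\]
\end{cor}
\begin{proof}
Insert Theorem~\ref{thm:main} into \eqref{eq:D}.
\end{proof}

\begin{rem}
A cube contributes to $F_n$ only if all its ancestors have survived. One could instead form, for each generation separately, the union of all closed cubes whose own coin toss was successful, and intersect these unions. That set can be larger than $F$ on the faces of the grid. This is irrelevant for volumes, but not for the questions studied here.
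\end{rem}

\section{Additional results: Arbitrary subdivision numbers}\label{sec:add}

For $M\geq 2$ define the lower and the upper rate of decay by
\[
\underline a_M:=\liminf_{d\to\infty}\frac{-\log p_c^*(M,d)}d,\qquad
\overline a_M:=\limsup_{d\to\infty}\frac{-\log p_c(M,d)}d .
\]
Let $\lambda_M:=2\cos\frac{\pi}{M+1}$, and put, for $\lambda\ge1$,
\[
\alpha_M(\lambda):=\max_{0\le t\le1}\min\Big\{h(t)+t\log\lambda,\ \frac{1-t}2\log M\Big\}.
\]

\begin{thm}\label{thm:rate}
For every $M\ge2$,
\[
\alpha_M(1)\le\underline a_M\le\overline a_M\le\alpha_M(\lambda_M).
\]
\end{thm}

Since $\lambda_2=1$, the two bounds agree for $M=2$. For $M=3$ both rates lie in $[0.455,0.469]$, and for $M=4$ in $[0.535,0.566]$. Hence $p_c(2,d)>p_c(3,d)>p_c(4,d)$ for large $d$, in line with the conjectured monotonicity in $M$, cf.\ \cite{KT25}.

For large $M$ a new effect appears. A cube adjacent to a face of its parent has few siblings as neighbours, and a path has to pay for getting away from that face. This cost determines the correction term in the next statement.

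\begin{thm}\label{thm:largeM}
There are constants $C_1,C_2>0$ such that, for every $M\ge2$,
\[
\log3-\frac{C_2}{\sqrt M}\le\underline a_M\le\overline a_M\le\log3-\frac{C_1}{\sqrt M}.
\]
\end{thm}

The leading term reflects that a cube touches $3^d-1$ others of the same size.

\begin{rem}
For $M\ge3$ we do not prove that $\underline a_M=\overline a_M$. For $M=2$ we do not determine the asymptotics of the bounded ratio $p_c(2,d)/(d^\sigma e^{-\alpha d})$.
\end{rem}

\section{Lattice paths and two criteria for percolation}\label{sec:tools}

We label the cube $M^{-n}(x+J)$, $x\in\Z^d$, by $x$ and call it a \emph{site of level $n$}. With $\Lambda:=\{0,\dots,M-1\}^d$, the \emph{children} of a site $x$ are the sites $Mx+\Lambda$ of the next level, and $x$ is their \emph{parent}. Each site of positive level is \emph{kept} with probability $p$, independently of all others. Let $\sT_n$ be the set of sites of level $n$ which are kept together with all their ancestors of positive level. Then $G$ consists of the points that lie in a cube of $\sT_n$ for every $n$, and $F$ is obtained by using only the descendants of $J$.

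Two sites $x,y$ of the same level form an \emph{edge} if $\|x-y\|_\infty=1$. Its \emph{length} $\|x-y\|_1$ is the codimension of the common face of the two cubes. A \emph{$c$-walk} is a sequence of sites in which any two consecutive terms are equal or form an edge of length at most $c$. It is a \emph{$c$-path} if its terms are distinct.

\paragraph{A criterion for total disconnectedness.}
Let $\Delta_c:=\sum_{j\le c}\binom dj$. Let $N_T(c)$ be the number of ordered pairs of $c$-walks in $\Lambda$, with $T$ steps each, which start at a common site whose first $c$ coordinates vanish. The case $T=0$ of the next statement corresponds to the branching process argument of \cite{CCD88}.

\begin{prop}\label{prop:first}
Suppose that for every $c\in\{1,\dots,d\}$ there is some $T\in\N_0$ such that
\begin{equation}\label{eq:first}
\vartheta:=p^{2T+2}\,(4T+4+p\Delta_c)^{2T}\,N_T(c)<1 .
\end{equation}
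Then almost surely $G$ contains no continuum with more than one point. In particular, $p\le p_c$.
\end{prop}

\begin{proof}
Let $K\subset G$ be a continuum containing two points $u\ne v$. For each $N$, the cubes of $\sT_N$ that meet $K$ cover $K$. Some of them thus form a $d$-path $\gamma_N$ whose first cube contains $u$ and whose last cube contains $v$. Passing to the parents and erasing loops, we get a path $\gamma_{N-1}$ of the same kind. Each edge of $\gamma_{N-1}$ is the pair of parents of some edge of $\gamma_N$, and we say that the latter edge \emph{descends} from the former. We repeat this down to level $1$. Since there are only finitely many possibilities at each level, a diagonal argument yields paths $\gamma_n$, $n\in\N$, having these properties for all $n$.

Call an edge of some $\gamma_n$ \emph{inner} if neither of its cubes contains $u$ or $v$. Inner edges exist for large $n$. Let $c$ be the maximal length of an inner edge, over all levels, and let $T$ be the number associated with $c$ in \eqref{eq:first}. Take an inner edge $(x,x+e)$ of length $c$ and a chain of edges descending from it, one in each later $\gamma_n$. All of them are inner. Two sites differ in each coordinate in which their parents differ, and in the same direction. By the maximality of $c$, the edges of the chain therefore have the form $(x_n,x_n+e)$. Moreover, their cubes stay at a positive distance from $u$ and $v$. Hence, for all $n$ from some $n_0\ge1$ on, $(x_n,x_n+e)$ is the middle edge of a subpath $\pi_n$ of $\gamma_n$ with $2T+2$ sites and only inner edges. In particular, $\pi_n$ is a $c$-path in $\sT_n$.

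There are countably many choices for $c,e,n_0$ and $\pi_{n_0}$. We fix them and show that suitable paths $\pi_{n_0+1},\dots,\pi_N$ exist with probability at most $\vartheta^{N-n_0}$. For a candidate sequence, let $\nu_n$ be the number of parents of sites of $\pi_n$ which do not belong to $\pi_{n-1}$. The sites of $\pi_n$ and these parents must all be kept, and no site is counted twice in this way. So the candidate occurs with probability at most $\prod_{n=n_0+1}^Np^{2T+2+\nu_n}$. It remains to show, for fixed $\pi_{n-1}$, that
\begin{equation}\label{eq:onelevel}
\sum_{\pi_n}p^{2T+2+\nu_n}\le\vartheta .
\end{equation}

To this end we fold $\Z^d$ onto $\Lambda$. For $k\in\Z$ and $0\le j<M$, let $f(kM+j):=j$ if $k$ is even and $f(kM+j):=M-1-j$ if $k$ is odd, and apply $f$ to each coordinate. This map sends $c$-walks to $c$-walks and is bijective on the children of each site. The parents of $x_n$ and $x_n+e$ also differ by $e$. Hence $f(x_n)=f(x_n+e)$, and this site has a prescribed value $0$ or $M-1$ in each of the $c$ coordinates where $e$ is nonzero. By symmetry, there are at most $N_T(c)$ possibilities for $f(\pi_n)$.

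Given $f(\pi_n)$, each site of $\pi_n$ is determined by its parent, and the parents of the middle edge are known. We reveal the parents of the other $2T$ sites one by one, from the middle outwards. There are at most $4T+4$ ways to choose a parent that lies in $\pi_{n-1}$ or has been revealed before. Any other parent contributes a factor $p$ to \eqref{eq:onelevel}. It is determined by the set of at most $c$ coordinates in which it differs from the parent of the preceding site, because in each coordinate that site is adjacent to at most one of the two walls of its parent. So there are at most $\Delta_c$ such parents. This proves \eqref{eq:onelevel}.
\end{proof}

\paragraph{A criterion for the existence of curves.}
We use the second moment method for random paths. For oriented paths it goes back to Kesten, see \cite{CD83}, and paths which are refined at random from scale to scale were used in \cite{DGZ}.

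Let $c\ge1$ and $\emptyset\ne V\subset\Lambda$. A \emph{refinement rule} consists of the following random $c$-walks of bounded length.
\begin{itemize}
\item For each edge $(0,e)$ of length at most $c$, a \emph{crossing}. It starts in $V$, runs first in $\Lambda$ and then in $Me+\Lambda$, and ends in $Me+V$.
\item For all $x,y\in V$, a \emph{bridge} from $x$ to $y$ in $\Lambda$. Its \emph{interior} is the sequence without the first and the last term.
\end{itemize}
Let $\gamma$ be an infinite $c$-path of level $n$. To each of its edges $(x,x+e)$ we attach an independent crossing, translated by $Mx$. In each site of $\gamma$ except the first, we then join the end of the incoming crossing to the start of the outgoing one by a translated bridge. Given the crossings, the bridges are independent. Concatenating and erasing loops, we obtain a random $c$-path $\gamma^+$ of level $n+1$. It consists of one finite nonempty block of children for each site of $\gamma$, in the order given by $\gamma$.

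\begin{prop}\label{prop:second}
Suppose that there is a refinement rule such that
\begin{equation}\label{eq:second}
\E\big[(2/p)^{|\gamma^+\cap\zeta|}\big]\le2^{|\gamma\cap\gamma'|}
\end{equation}
for all infinite $c$-paths $\gamma,\gamma'$ and every possible outcome $\zeta$ of the refinement of $\gamma'$. If $d$ exceeds some absolute constant, then $p\ge p_c^*$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_d$ be the unit vectors. Let $\gamma_0$ be the path of level $0$ which starts with $-e_1,0,e_1$ and continues with independent steps, uniformly distributed on $\{e_1,\dots,e_d\}$. Put $\gamma_{n+1}:=\gamma_n^+$. Let $(\gamma_n')$ be an independent copy of $(\gamma_n)$ and $I_n:=|\gamma_n\cap\gamma_n'|$. The probability that two independent oriented walks from the same site meet again tends to $0$ as $d\to\infty$, see \cite{CD83}. Once it is below $\frac12$, we have $\E\,2^{I_0}<\infty$. Applying \eqref{eq:second} successively at the levels $n-1,\dots,0$, we get
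\[
\E\big[p^{-(I_1+\dots+I_n)}\,2^{I_n}\big]\le\E\,2^{I_0}.
\]
Let $S_n$ be the set of those sites of $\gamma_1,\dots,\gamma_n$ which descend from the first $n$ sites of $\gamma_0$. Average the quantity $p^{-|S_n|}\mathbf 1\{\text{all sites of $S_n$ are kept}\}$ over the paths and call the result $W_n$. Then $\E W_n=1$ and
\[
\E W_n^2=\E\big[p^{-|S_n\cap S'_n|}\big]\le\E\,2^{I_0}.
\]
The events $\{W_n>0\}$ decrease and, by the Cauchy--Schwarz inequality, have probability at least $1/\E\,2^{I_0}$. On their intersection, K\H onig's lemma provides a sequence of infinite paths $\gamma_0,\gamma_1,\dots$, nested in blocks as above, with $\gamma_n\subset\sT_n$ for all $n\ge1$.

Assign the time intervals $[0,1),[1,2),\dots$ to the sites of $\gamma_0$, and divide the interval of any site of $\gamma_n$ equally among its children in $\gamma_{n+1}$. The cubes belonging to a time $t$ shrink to a point $\Gamma(t)\in G$. Since consecutive cubes of $\gamma_n$ touch, $\Gamma$ is continuous. It is unbounded, and $\Gamma([1,2])$ lies in $F$ and meets both $J-e_1$ and $J+e_1$.
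\end{proof}

To verify \eqref{eq:second}, we use the following inequality. If $(x_1,\dots,x_\ell)$ is a random sequence, $u\ge1$, and $N$ is the number of its terms in a set $A$, then
\begin{equation}\label{eq:expand}
\E\,u^N\le\E(1+u)^N=\sum_{S\subset\{1,\dots,\ell\}}u^{|S|}\,\P(x_s\in A\text{ for all }s\in S).
\end{equation}
Borrowing a term from \cite{FKNP}, we call the sequence \emph{$\kappa$-spread} if
\[
\P(x_s=z_s\text{ for all }s\in S)\le\kappa^{|S|}
\]
for all index sets $S$ and all sites $z_s$.

\begin{lem}\label{lem:spread}
If all crossings and the interiors of all bridges are $\kappa$-spread and have at most $L$ terms, then \eqref{eq:second} holds for $p\ge60L^2\kappa$.
\end{lem}

\begin{proof}
Each site of $\gamma^+$ lies in a crossing or in the interior of a bridge. Only the crossings and bridges involving a site of $\gamma\cap\gamma'$ can meet $\zeta$, and there are at most $3|\gamma\cap\gamma'|$ of them. Each block of $\zeta$ has at most $3L$ sites, so each of these walks has access to at most $6L$ sites of $\zeta$. By \eqref{eq:expand} with $u=2/p$, it contributes a factor of at most $(1+12L\kappa/p)^L\le e^{1/5}$. Integrate first over the bridges and then over the crossings, and note that $e^{3/5}<2$.
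\end{proof}

For an edge $(0,e)$ of length at most $c$, fix a set $I_e$ of exactly $c$ coordinates containing the support of $e$. Let $H_e$ be the set of all $x\in\Lambda$ with $x_i=M-1$ if $e_i=1$, and $x_i=0$ for the other $i\in I_e$. Then $H_e+e\subset Me+\Lambda$. For $V=\Lambda$, the \emph{simple crossing} is the pair $(x,x+e)$ with $x$ uniform in $H_e$. It is $M^{-(d-c)/2}$-spread.

\paragraph{Markov bridges.}
From now on $L:=d^3$ and $d\ge3$. Call a Markov kernel $\bP$ on $\Lambda$ \emph{mixing} if it is reversible with respect to a law $\mu\ge(2M)^{-d}$ and
\[
\tfrac12\le\bP^n(x,y)/\mu(y)\le\tfrac32\qquad\text{for all $x,y\in\Lambda$ and $n\ge d^2$.}
\]
The \emph{$\bP$-bridge} $(x_0,\dots,x_{L+1})$ from $x$ to $y$ is the chain started at $x$ and conditioned on $x_{L+1}=y$. Split it at time $\lceil L/2\rceil$ and read the second half backwards. Then the law of each half has density at most $3$ with respect to that of the unconditioned chain started at $x$ or $y$, respectively.

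\begin{lem}\label{lem:bridge}
Let $\bP$ be mixing, $k\ge1$ and $0=s_0<s_1<\dots<s_{k+1}=L+1$. Put $n_j:=s_{j+1}-s_j$, and choose $i$ with $n_i$ maximal. Then the $\bP$-bridge from $z_0$ to $z_{k+1}$ satisfies
\[
\P(x_{s_1}=z_1,\dots,x_{s_k}=z_k)\le(4M)^k\prod_{j<i}\bP^{n_j}(z_j,z_{j+1})\prod_{j>i}\bP^{n_j}(z_{j+1},z_j).
\]
In particular, let $W\subset\Lambda$ be such that $\bP(z,w)\le\kappa$ for all $z\in\Lambda$ and $w\in W$. If the bridge is conditioned on an event of probability at least $\frac12$ on which its interior lies in $W$, then this interior is $8M\kappa$-spread.
\end{lem}

\begin{proof}
By reversibility, the probability equals the two products times
\[
\frac{\bP^{n_i}(z_i,z_{i+1})}{\mu(z_{i+1})}\cdot\frac{\mu(z_{k+1})}{\bP^{L+1}(z_0,z_{k+1})}.
\]
This is at most $3$ if $n_i\ge d^2$. Otherwise $k\ge d$, and it is at most $2(2M)^d\le(4M)^k$. For the last assertion, note that $\bP^n(z,w)\le\kappa$ for all $w\in W$ and $n\ge1$.
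\end{proof}

For $2\le c\le d/2$, let $\bP_c$ be the following kernel. Choose the number $c-1$ or $c$ with equal probability, and then a uniform set of that many coordinates. Move each chosen coordinate independently to a uniformly chosen neighbour in $\{0,\dots,M-1\}$.

\begin{lem}\label{lem:kernel}
We have $\bP_c(z,w)\le\binom d{c-1}^{-1}$ for all $z,w$. If $d$ is large enough in terms of $M$, then $\bP_c$ is mixing.
\end{lem}

\begin{proof}
The first claim holds because $z$ and $w$ determine the chosen set. The chain is the image, under the identification $t\sim-t$ in each coordinate, of the symmetric random walk on $(\Z/(2M-2)\Z)^d$ which moves the chosen coordinates by $\pm1$. So it suffices to consider this walk and the uniform law. Let $B$ be a uniform set of $c-1$ coordinates and $i$ a uniform coordinate outside $B$. The eigenvalue belonging to the character $\theta$ is
\[
\E\Big[\frac{1+\cos\theta_i}2\prod_{j\in B}\cos\theta_j\Big].
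\]
Its modulus is at most $1-\frac1{2d}\sum_j(1-\cos\theta_j)\le e^{-\delta m/d}$, where $m$ is the number of nontrivial components of $\theta$ and $\delta=\delta(M)>0$. For $n\ge d^2$, the $n$-th powers of these moduli, summed over all nontrivial $\theta$, are thus at most $(1+2Me^{-\delta d})^d-1$. This tends to $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $M=2$ and $p_*:=d^\sigma e^{-\alpha d}$. Since $0<p_c\le p_c^*\le1$, we may assume that $d$ is large. The letter $C$ stands for absolute constants. If $c=\beta_*d+s$ with $s=O(\log d)$, then Stirling's formula gives
\[
\binom dc\asymp d^{-1/2}\rho^{s}e^{\alpha d},\qquad\text{while}\qquad 2^{-(d-c)/2}=2^{s/2}e^{-\alpha d}.
\]
Let $c_*$ be an integer nearest to $\beta_*d+\frac{\log d}{2\log(\sqrt2\rho)}$. For this choice $(\sqrt2\rho)^s\asymp\sqrt d$ and $2^{s/2}\asymp d^\sigma$. Hence
\begin{equation}\label{eq:balance}
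\Delta_{c_*}\asymp\binom d{c_*}\asymp\binom d{c_*-1}\asymp p_*^{-1}\qquad\text{and}\qquad2^{d-c_*}\asymp p_*^{-2}.
\end{equation}

\paragraph{The lower bound.}
Let $p=\eps p_*$ for a small constant $\eps>0$. We check \eqref{eq:first}. For $c\ge c_*$ take $T=0$. Then $\vartheta=p^22^{d-c}\le C\eps^2$ by \eqref{eq:balance}.

For $c<c_*$ take $T=1$, so that $N_1(c)=2^{d-c}\Delta_c^2$. In this range $\Delta_{c+1}\ge2\Delta_c$, and $p\Delta_c\le1$ if $\eps$ is small. Therefore
\[
\vartheta\le81\,p^4\,2^{d-c}\Delta_c^2\le81\,p^4\,2^{d-c_*}\Delta_{c_*}^2\le C\eps^4 .
\]
By Proposition~\ref{prop:first}, $p_c\ge\eps p_*$ for small $\eps$.

\paragraph{The upper bound.}
Lemma~\ref{lem:spread} would lose a power of $d$. We avoid this by using bridges which have boundedly many sites near any given site or face. Let $c:=c_*$, $\bP:=\bP_c$ and $\kappa:=\binom d{c-1}^{-1}$. Let $\mathcal B$ be the family of all Hamming balls of radius $c$ in $\Lambda=\{0,1\}^d$ and all subsets of $\Lambda$ obtained by prescribing $c$ coordinates. It has at most $4^d$ members.

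\begin{lem}\label{lem:escape}
There is some $\delta>0$ such that, for large $d$, we have $\bP^n(x,B)\le e^{-\delta d}$ for all $x\in\Lambda$, $B\in\mathcal B$ and $n\ge2$.
\end{lem}

\begin{proof}
It suffices to consider $n=2$. Each step flips a uniform set of $k\in\{c-1,c\}$ coordinates. If $B$ is given by prescribing a set $I$ of coordinates, then the set flipped in the last step must meet $I$ in a prescribed subset $I'$. This has probability
\[
\binom{d-c}{k-|I'|}\Big/\binom dk\le\binom{d-c}{k}\Big/\binom dk\le(1-c/d)^k,
\]
which is exponentially small in $d$.

Now let $B$ be a ball. One step changes the distance $td$ from its centre to a random value with mean $(\beta_*+(1-2\beta_*)t+o(1))d$. By Hoeffding's inequality for sampling without replacement \cite{Hoe63}, a deviation by any fixed multiple of $d$ is exponentially unlikely. After two steps the distance therefore exceeds $\frac32\beta_*d>c$ up to an exponentially small probability, because $2\beta_*(1-\beta_*)>\frac32\beta_*$.
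\end{proof}

Fix an integer $m\ge2/\delta$. Suppose that the chain $\bP$ visits some $B\in\mathcal B$ at least $2m+2$ times up to time $L$. Then it does so at $m$ times which are at least $2$ and pairwise at least $2$ apart. By Lemma~\ref{lem:escape}, this has probability at most $4^dL^me^{-2d}$, which tends to $0$. Call a sequence \emph{sparse} if at most $m_0:=4m+4$ of its terms lie in any one $B\in\mathcal B$. By the density bound for its halves, every $\bP$-bridge is sparse with probability at least $\frac12$.

Our refinement rule has $V=\Lambda$ and consists of the simple crossings and the $\bP$-bridges conditioned to be sparse. Let $p=Kp_*$ for a large constant $K$, and put $u:=2/p$. We verify \eqref{eq:second}. Every block of $\zeta$, translated to $\Lambda$, is a sparse set $A$ with at most $L+2$ sites.

For all $n\ge1$ we have $\bP^n(x,A)\le\max_z\bP(z,A)\le m_0\kappa$. For $n\ge3$, Lemma~\ref{lem:escape} applied to the ball $B$ around $z$ gives
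\[
\bP^n(x,z)\le\kappa\,\bP^{n-1}(x,B)\le\kappa e^{-\delta d}.
\]
Consequently,
\[
g:=\max_x\sum_{n=1}^L\bP^n(x,A)\le2m_0\kappa+L(L+2)\kappa e^{-\delta d}\le3m_0\kappa .
\]
Now sum the bound of Lemma~\ref{lem:bridge} over $z_1,\dots,z_k\in A$, over the index $i$ and over the gaps $n_j$, $j\ne i$, which determine $s_1,\dots,s_k$. The conditioning costs a factor $2$. So the interior of each of our bridges satisfies
\[
\sum_{|S|=k}\P(x_s\in A\text{ for all }s\in S)\le2(k+1)8^kg^k\le(32g)^k,\qquad k\ge1 .
\]
By \eqref{eq:expand} and \eqref{eq:balance}, a bridge thus contributes to the left hand side of \eqref{eq:second} a factor of at most
\[
\sum_{k\ge0}(32gu)^k\le1+C/K,
\]
whatever its endpoints are.

Of the $2^{d-c}$ equally likely outcomes of a simple crossing, at most $2m_0$ meet $\zeta$, since the blocks of $\zeta$ are sparse. So a crossing contributes a factor of at most
\[
1+2m_0\,u^2\,2^{-(d-c)}\le1+C/K^2 .
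\]
At most $|\gamma\cap\gamma'|$ bridges and $2|\gamma\cap\gamma'|$ crossings can meet $\zeta$. Hence \eqref{eq:second} holds if $K$ is large, and Proposition~\ref{prop:second} yields $p_c^*\le Kp_*$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Bounds for the exponential rate}\label{sec:rate}

In this section and the next, $M$ is fixed and $d$ is large in terms of $M$. We begin with an estimate of $N_T(c)$. Let $A$ be the adjacency matrix of the path graph on $\{0,\dots,M-1\}$, whose norm is $\lambda_M$. For $\tau\in(0,1]$ put $Z:=(\mathrm{Id}+\tau A)^T\mathbf 1$. Give each move of a single coordinate the weight $\tau$. The pairs counted by $N_T(c)$ contain at most $2Tc$ such moves, and the total weight of all pairs of walks factorizes over the coordinates. Thus
\begin{equation}\label{eq:NT}
N_T(c)\le\tau^{-2Tc}\,Z(0)^{2c}\Big(\sum_{j=0}^{M-1}Z(j)^2\Big)^{d-c}.
\end{equation}
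For $\beta\in(0,1)$ let $\psi(\beta):=\max_{0\le t\le\beta}\big(h(t)+t\log\lambda_M\big)$.

\begin{lem}\label{lem:short}
Let $a>\psi(\beta)$ and $p=e^{-ad}$. There is some $T$ such that, for large $d$, \eqref{eq:first} holds for all $c\le\beta d$.
\end{lem}

\begin{proof}
Choose $\tau:=\min\{1,\beta/((1-\beta)\lambda_M)\}$, for which $\log(1+\tau\lambda_M)-\beta\log\tau=\psi(\beta)$. Since
\[
Z(0)^2\le\sum_jZ(j)^2\le M(1+\tau\lambda_M)^{2T},
\]
we infer from \eqref{eq:NT} that $N_T(c)\le M^de^{2Td\psi(\beta)}$. Moreover, $\Delta_c\le\exp(d\max_{t\le\beta}h(t))\le1/p$, because $\lambda_M\ge1$. Hence
\[
\vartheta\le(4T+5)^{2T}\exp\big(d\,[\log M-2T(a-\psi(\beta))]\big),
\]
and any $T$ which makes the square bracket negative will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $a>\alpha_M(\lambda_M)$, $p=e^{-ad}$ and $\beta:=1-2a/\log M$. For $c>\beta d$, condition \eqref{eq:first} holds with $T=0$, since $p^2M^{d-c}<1$. If $\beta\le0$, this covers all $c$. Otherwise, every $t\in[0,\beta]$ satisfies $\frac{1-t}2\log M\ge a>\alpha_M(\lambda_M)$, and therefore $h(t)+t\log\lambda_M\le\alpha_M(\lambda_M)$. So $\psi(\beta)<a$, and Lemma~\ref{lem:short} covers the remaining $c$. By Proposition~\ref{prop:first}, $\overline a_M\le a$.

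The maximum defining $\alpha_M(1)$ is attained at some $t\in(0,\frac12]$. Let $c:=\lfloor td\rfloor$ and $V=\Lambda$, and use the simple crossings and the $\bP_c$-bridges. By Lemmas~\ref{lem:bridge} and~\ref{lem:kernel}, Lemma~\ref{lem:spread} applies with
\[
\kappa=\max\Big\{M^{-(d-c)/2},\ 8M\tbinom d{c-1}^{-1}\Big\}=e^{-(\alpha_M(1)+o(1))d}.
\]
Proposition~\ref{prop:second} gives $p_c^*\le60d^6\kappa$, and hence $\underline a_M\ge\alpha_M(1)$.
\end{proof}

\section{The rate for large subdivision numbers}\label{sec:largeM}

It remains to prove Theorem~\ref{thm:largeM}. Again $C$ stands for absolute constants. We use two standard facts about the random walk on $\Z$ with steps uniform in $\{-1,0,1\}$. Its $n$-step transition probabilities are at most $\min\{\frac13,C/\sqrt n\}$ for $n\ge1$. By the reflection principle, the walk started at $0$ stays nonnegative for $n$ steps with probability at most $C/\sqrt n$.

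\paragraph{The upper bound for $\overline a_M$.}
Theorem~\ref{thm:rate} gives $\overline a_M\le\log(1+\lambda_M)<\log3$ for every $M$, so we may assume that $M$ is large. For a large absolute constant $K$, put
\[
T:=\lceil K\sqrt M\rceil,\qquad a:=\log3-\frac1T,\qquad p:=e^{-ad},\qquad\beta:=\frac23-\frac1{\log M}.
\]
By Pinsker's inequality,
\[
\psi(\beta)\le h(\beta)+\beta\log2\le\log3-2/(\log M)^2<a .
\]
So Lemma~\ref{lem:short} takes care of all $c\le\beta d$.

Let $c=td$ with $t>\beta\ge\frac12$. We use \eqref{eq:NT} with $\tau=1$ and the above $T$. Then $Z(j)\le3^T$ and $Z(0)\le C\,3^T/\sqrt T$. For $K\ge C^2$ we obtain
\begin{align*}
\frac1d\log\big(p^{2T+2}N_T(c)\big)&\le2+t\log\frac{C^2}T+(1-t)\log M\\
&\le2+t\log\frac{C^2}K+\Big(1-\frac32t\Big)\log M\le\frac72+\frac12\log\frac{C^2}K ,
\end{align*}
which is negative for large $K$. Since $p\Delta_c\le p\,2^d\le1$, condition \eqref{eq:first} follows for large $d$. By Proposition~\ref{prop:first}, $\overline a_M\le\log3-1/T$, as required.

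\paragraph{The lower bound for $\underline a_M$: bridges.}
We construct a refinement rule with $c:=\lceil\frac23d+d^{2/3}\rceil$. Let $\eps:=K/\sqrt M$, where $K$ is an absolute constant to be fixed below. Put $r(j):=\min\{j+1,M-j\}$ and
\[
V:=\Big\{x\in\Lambda:\sum_{i=1}^d\frac1{r(x_i)}\le\eps d\Big\}.
\]
Let $P$ be the kernel on $\{0,\dots,M-1\}$ which attempts a uniform step in $\{-1,0,1\}$ and stays put if this step would leave the set. It is symmetric, irreducible and aperiodic, so $\bP:=P^{\otimes d}$ is mixing for large $d$. If $b(w)$ is the number of coordinates of $w$ equal to $0$ or $M-1$, then
\begin{equation}\label{eq:bw}
\bP^n(z,w)\le3^{-d}\,2^{b(w)},\qquad n\ge1 .
\end{equation}

The kernel $P$ preserves monotone functions. Hence $P^n(j,0)=P^n(0,j)$ is nonincreasing in $j$, and so it is at most $1/(j+1)$. By symmetry, $P^n(j,\{0,M-1\})\le2/r(j)$. For the chain $\bP$ started in $V$, each $b(x_n)$ is therefore a sum of independent indicators with mean at most $2\eps d$. Furthermore, in each step the coordinates move independently, each with probability at most $\frac23$.

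By Hoeffding's inequality and the density bound for the two halves, a $\bP$-bridge between any two sites of $V$ is, with probability at least $\frac12$, a $c$-walk on which $b\le3\eps d$. We condition on this event. By Lemma~\ref{lem:bridge} and \eqref{eq:bw}, the interiors of the resulting bridges are $8M\,3^{-d}2^{3\eps d}$-spread.

\paragraph{The lower bound for $\underline a_M$: crossings.}
Let $(Y_n)$ be the chain on $\N_0$ with $Y_0=0$ which moves from $j$ to $j'\in\{j-1,j,j+1\}$ with probability $\frac{j'+1}{3(j+1)}$. Denote by $Q$ the kernel of the walk with uniform steps which is killed at $-1$. For $0=s_0<s_1<\dots<s_k$ and $y_0=0$,
\begin{equation}\label{eq:doob}
\P(Y_{s_1}=y_1,\dots,Y_{s_k}=y_k)=(y_k+1)\prod_{j=1}^kQ^{s_j-s_{j-1}}(y_{j-1},y_j).
\end{equation}
This implies $\E[1/(Y_n+1)]\le C/\sqrt n$. A one-step computation gives $\E(Y_n+1)^2=1+2n$, so that $\E\log(Y_n+1)\le\frac12\log(3n)$ for $n\ge1$.

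Let $T:=\lfloor M/2\rfloor$, and let $(0,e)$ be an edge of length at most $c$. Choose $x$ uniformly in $H_e$. From $x$ and from $x+e$ run two independent walks of $T$ steps, in $\Lambda$ and in $Me+\Lambda$, respectively. Their coordinates evolve independently. Those outside $I_e$ follow $P$. For those in $I_e$, the distance from the initial value follows the chain $(Y_n)$, in the direction into the box. The first walk reversed, followed by the second, is a sequence of $2T+2$ sites. We translate the second walk to $\Lambda$ when applying $b$, $r$ and $V$ to it.

At the ends of this sequence, the mean of $1/r$ is at most $2(1+\log M)/M$ for a coordinate outside $I_e$, and at most $C/\sqrt T+2/M$ for a coordinate in $I_e$. We fix $K$ so that both numbers are at most $\eps/2$ for all $M$. Each coordinate moves with probability at most $\frac23$ in each step. As $T$ does not depend on $d$, Hoeffding's inequality shows that the following event has probability at least $\frac12$ for large $d$:
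\begin{itemize}
\item[(i)] the sequence is a $c$-walk, and both its ends lie in $V$;
\item[(ii)] each site has at most $\eps d$ coordinates outside $I_e$ equal to $0$ or $M-1$;
\item[(iii)] in both walks and at each time $n\ge1$, the product of the numbers $Y_n+1$ over the coordinates in $I_e$ is at most $(2\sqrt n)^c$.
\end{itemize}
The crossing is the sequence conditioned on this event.

To bound its spread, prescribe the sites at $k\ge1$ of the $2T+2$ positions. We may assume that the prescribed values are compatible with (ii) and (iii), and we first estimate their probability before conditioning.

Along the sequence, each coordinate outside $I_e$ is a stationary $P$-chain with the middle term repeated. By (ii) and the coordinatewise version of \eqref{eq:bw}, these coordinates take the prescribed values with probability at most
\[
\big(M^{-1}3^{-(k-2)}\big)^{d-c}\,2^{\eps dk}.
\]

For the coordinates in $I_e$, consider one of the two walks. Suppose that $k'\ge1$ of its positive times $s_1<\dots<s_{k'}$ are prescribed, and let $n$ be the longest of the gaps $s_j-s_{j-1}$, where $s_0=0$. Then $s_{k'}\le kn$. By \eqref{eq:doob} and (iii), the probability is at most
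\[
\Big(2\sqrt{kn}\cdot3^{-(k'-1)}\frac C{\sqrt n}\Big)^c\le\big(C\sqrt k\,3^{-k'}\big)^c,
\]
with a new constant $C\ge1$ on the right. The last bound is trivially true for $k'=0$. The two walks together have at least $k-2$ prescribed positive times, so they contribute at most $(Ck\,3^{-(k-2)})^c$.

Now multiply the bounds, include a factor $2$ for the conditioning, and recall that $c/d\to\frac23$. The logarithm of the result, divided by $d$, is at most
\[
-k\log3+\frac23\log\frac{27\,Ck}{\sqrt M}+\eps k+o(1).
\]
Since $\log y\le y$, this is at most $-k(\log3-C/\sqrt M)$ for large $d$, again with a new constant $C$.

Thus the crossings and the interiors of the bridges are all $\kappa$-spread with $\kappa=\exp(-d(\log3-C_2/\sqrt M))$ for some absolute constant $C_2$. Lemma~\ref{lem:spread} and Proposition~\ref{prop:second} give $p_c^*\le60d^6\kappa$. This completes the proof of Theorem~\ref{thm:largeM}. \qed

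\end{document}
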